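\documentclass[11pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\nre{{\nabla^{\varepsilon,\rho}}}
\newcommand\re{{\varepsilon,\rho}}
\newcommand\fra{{\mathfrak a}}
\newcommand\frg{{\mathfrak g}}
\newcommand\frh{{\mathfrak h}}
\newcommand\frk{{\mathfrak k}}
\newcommand\frp{{\mathfrak p}}
\newcommand\frq{{\mathfrak q}}
\newcommand\slC{{\mathfrak{sl}(2,\C)}}
\newcommand\cH{{\mathcal H}}
\newcommand\cV{{\mathcal V}}
\newcommand\cJ{{\mathcal J}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\DeclareMathOperator{\tr}{tr}
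\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Instantons on compact conformally balanced manifolds]{Instantons in the plane of metric connections of a compact conformally balanced manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the connections $\nre$, in the plane spanned by the Levi-Civita, Bismut and Chern connections, that can be instantons for a non-K\"ahler conformally balanced metric on a compact complex manifold. The dimension is arbitrary and no homogeneity is assumed. They are the three connections just named, the reflection of the Levi-Civita connection in the Gauduchon line, and the Gauduchon connections $\nabla^\tau$ with $\tau$ rational and $0<\tau<1$. All of them occur, and exactly five occur in complex dimension three. If the first Chern class vanishes, as in the Hull-Strominger system, only the Chern and Bismut connections are left. On a threefold the Bismut connection is an instanton only for two local geometries. As an application, we complete the proof of a conjecture of Otal, Ugarte and Villacampa on invariant solutions of the heterotic equations of motion.
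\end{abstract}

\maketitle

\section{Introduction}

\noindent
Compact complex manifolds with a holomorphic volume form and a conformally balanced metric are the spaces on which the Hull-Strominger system \cite{Hull,Str} is posed. The system involves a metric connection $\nabla$ on the tangent bundle, and its solutions satisfy the heterotic equations of motion exactly when $\nabla$ is an instanton \cite{Iv}. The usual candidates for $\nabla$ are the Levi-Civita, Chern, Bismut and Hull connections, and more generally the Hermitian connections of Gauduchon \cite{Gau}. All of them belong to the plane $\nre$ introduced by Otal, Ugarte and Villacampa in \cite{OUV}. In this paper we decide which points of this plane can be instantons.

The question has been studied mainly for invariant structures on six-dimensional quotients $\Gamma\backslash G$ of Lie groups by lattices. Solutions of the equations of motion were found in \cite{FIUV,OUV} for the Lie algebras $\frh_3$, $\frg_7$ and $\mathfrak{so}(3,1)$, always with the Bismut connection. It is conjectured in \cite[Section~7]{OUV} that an invariant non-K\"ahler solution, with positive slope parameter and with $\nabla=\nre$ non-flat, must live on one of these spaces and must use the Bismut connection. Otal and Ugarte \cite{OU} proved the assertion about the spaces. They classified the unimodular Lie algebras with a closed $(3,0)$-form, and computed the curvature of $\nre$ on those that had to be excluded. On $\mathfrak{so}(3,1)$, these works identify the connection only for a one-parameter family of metrics.

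Without homogeneity, the results we know concern either a single connection or a different curvature condition. Ivanov and Ugarte \cite{IU} characterize the instanton condition for the Bismut and Hull connections in six dimensions. Lafuente and Stanfield \cite{LS}, proving a conjecture of Yang and Zheng \cite{YZ}, show that a compact Hermitian manifold with a flat Gauduchon connection other than those of Chern and Bismut is K\"ahler. Zhao and Zheng \cite{ZZ1} study the connections of the plane whose curvature has the K\"ahler symmetries.

\smallskip

Our main result, Theorem~\ref{main}, is stated in Section~\ref{sec-HS}. It gives the exact set of parameters $(\re)$ for which $\nre$ is an instanton for some non-K\"ahler conformally balanced metric on a compact manifold. This set consists of four points together with the rational points of an open segment of the Gauduchon line. Apart from the Chern and Bismut connections, all of them force $c_1\neq0$. Hence these two are the only connections of the plane that can appear in a non-K\"ahler solution of the heterotic equations of motion, invariant or not (Corollary~\ref{cor-HS}).

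Section~\ref{sec-id} contains the identities that we need, and the restrictions on $(\re)$ are obtained in Sections~\ref{sec-line} and~\ref{sec-off}. The main idea is the following. For an instanton in the Gauduchon line other than the Chern connection, the conformal factor and the torsion behave like polynomials: they give tensors whose $(1,0)$-derivatives of high order vanish. A Liouville type lemma then shows that they are parallel.

\smallskip

As an application, in Section~\ref{sec-six} we return to six dimensions. If the Bismut connection is an instanton, then the universal cover is one of two explicit Hermitian manifolds (Theorem~\ref{models}). We deduce the whole conjecture of \cite{OUV}, for either sign of the slope parameter (Theorem~\ref{conj}). The proof needs neither the classification of Lie algebras nor the computations in \cite{OU}. Finally, the examples of Section~\ref{sec-ex} show that our list of connections is sharp. We do not classify the non-invariant metrics whose Chern connection is an instanton (see Remark~\ref{open}).

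\section{The Hull-Strominger system and the instanton condition}\label{sec-HS}

\noindent
In this section we fix the setting and state the results. Throughout, $(M,J,g)$ is a connected Hermitian manifold of complex dimension $n\geq 2$ with fundamental form $F$, and $c_1\in H^2(M,\R)$ is its real first Chern class. The metric is \emph{balanced} if $dF^{n-1}=0$, and \emph{conformally balanced} if $d(e^{-f}F^{n-1})=0$ for a real function $f$. A connection with curvature $R$ is an \emph{instanton} if
\begin{equation}\label{HYM}
R^{2,0}=R^{0,2}=0,\qquad R\wedge F^{n-1}=0 .
\end{equation}

The Hull-Strominger system is posed on a compact threefold with a nowhere vanishing holomorphic $(3,0)$-form $\Psi$. In the formulation of Li and Yau \cite{LY}, it asks for $d(\|\Psi\|_F\,F^2)=0$, for an instanton on an auxiliary bundle, and for the anomaly cancellation equation. The latter equates $dJdF$ with a constant multiple, given by the slope parameter $\alpha'$, of the difference between the Pontrjagin forms of $\nabla$ and of that instanton. We will only use the first equation and the condition \eqref{HYM} for $\nabla$.

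Let $\nabla^{LC}$, $\nabla^+$ and $\nabla^c$ be the Levi-Civita, Bismut and Chern connections. The plane of \cite{OUV} is
\begin{equation}\label{plane}
\nre=(1-2\varepsilon-2\rho)\,\nabla^{LC}+2\varepsilon\,\nabla^++2\rho\,\nabla^c,\qquad (\re)\in\R^2 .
\end{equation}
The Hull connection is $\nabla^{-\frac12,0}$. The Gauduchon connections $\nabla^\tau$ form the line $\rho=\frac12-\varepsilon$, with $\tau=1-4\varepsilon$. For a K\"ahler metric all these connections coincide.

\begin{theorem}\label{main}
Let $(M,J)$ be a compact complex manifold of complex dimension $n$, with a conformally balanced metric $F$ which is not K\"ahler. Suppose that $\nre$ is an instanton and that $(\re)\neq(0,\frac12)$, i.e.\ it is not the Chern connection. Then $F$ is balanced and one of the following holds:
\begin{enumerate}
\item[{\rm (i)}] $(\re)=(\frac12,0)$, i.e.\ $\nre$ is the Bismut connection. Its torsion is parallel and the Chern-Ricci form vanishes.
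\item[{\rm (ii)}] $\rho=\frac12-\varepsilon$ and $\varepsilon=\frac{h}{4(h+v)}$, for integers $h\geq2$ and $v\geq1$ with $h+v\leq n$. The connection $\nre$ has parallel torsion, and $c_1^{\,h+v}\neq0$.
\item[{\rm (iii)}] $(\re)=(0,0)$ or $(\frac12,\frac12)$, and $c_1\cdot[F^{n-1}]>0$.
\end{enumerate}
Conversely, let $(\re)$ be one of $(0,\frac12)$, $(\frac12,0)$, $(0,0)$, $(\frac12,\frac12)$, or let $\rho=\frac12-\varepsilon$ with $\varepsilon$ rational and $0<\varepsilon<\frac14$. Then $\nre$ is a non-flat instanton for some non-K\"ahler balanced metric on a compact manifold. For $n=3$ the points that occur are exactly the first four and $(\frac16,\frac13)$.
\end{theorem}

For balanced threefolds with Bismut holonomy in ${\rm SU}(3)$, the parallelism of the torsion in (i) is due to Ivanov and Ugarte \cite[Cor.~1.4]{IU}.

\begin{corollary}\label{cor-HS}
Let $(M,J)$ be compact with $c_1=0$, and let $F$ be a conformally balanced metric for which $\nre$ is an instanton. Then $F$ is K\"ahler, or $\nre$ is the Chern or the Bismut connection. If moreover $d(\|\Psi\|_F\,F^{n-1})=0$ for a holomorphic volume form $\Psi$, then $\|\Psi\|_F$ is constant.
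\end{corollary}

\begin{proof}
Cases (ii) and (iii) have $c_1\ne0$. In case (i) the metric is balanced, so $\|\Psi\|_F$ is constant. In the remaining cases $\nabla^c$ is an instanton, and the constancy is known (see \cite{IU}): the trace of \eqref{HYM} gives $\partial\bar\partial\log\|\Psi\|_F\wedge F^{n-1}=0$, and the maximum principle applies.
\end{proof}

We now turn to the invariant setting. The two solvable Lie algebras in the conjecture have structure equations
$$
\frh_3=(0,0,0,0,0,e^{12}+e^{34}),\qquad \frg_7=(e^{24}+e^{35},e^{46},e^{56},-e^{26},-e^{36},0).
$$
Consider the simply connected Lie groups $N$ and ${\rm SL}(2,\C)$, with Lie algebras $\frh_3$ and $\mathfrak{so}(3,1)$, and with left-invariant $(1,0)$-coframes satisfying
\begin{equation}\label{two-models}
\begin{array}{rl}
N\colon& d\omega^1=d\omega^2=0,\quad d\omega^3=\omega^{1\bar1}-\omega^{2\bar2},\\[3pt]
{\rm SL}(2,\C)\colon& d\omega^1=\omega^{23},\quad d\omega^2=-\omega^{13},\quad d\omega^3=\omega^{12}.
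\end{array}
\end{equation}
Here $\omega^{j\bar k}=\omega^j\wedge\overline{\omega^k}$, and so on. Endowed with a constant multiple of the metric for which the coframe is unitary, they will be called the \emph{model spaces}. Both groups have cocompact lattices, both metrics are balanced, and their Bismut connections are non-flat instantons \cite[Props.~3.2 and~4.1]{OUV}.

\begin{theorem}\label{conj}
Let $M=\Gamma\backslash G$ be a compact quotient of a simply connected six-dimensional Lie group by a lattice, with an invariant balanced Hermitian structure and an invariant non-zero closed $(3,0)$-form. If $\nre$ is a non-flat instanton, then:
\begin{enumerate}
\item[{\rm (a)}] the metric is not K\"ahler and $(\re)=(\frac12,0)$;
\item[{\rm (b)}] $G$ is holomorphically isometric to one of the model spaces;
\item[{\rm (c)}] the Lie algebra $\frg$ of $G$ is isomorphic to $\frh_3$, $\frg_7$ or $\mathfrak{so}(3,1)$.
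\end{enumerate}
In particular, the conjecture of \cite{OUV} holds.
\end{theorem}

Part (c) is \cite[Thm.~3.5]{OU}, of which we obtain a new proof.

\section{Torsion and curvature identities}\label{sec-id}

\noindent
In this section we express the connections $\nre$ in terms of the Chern torsion, and we collect some formulas for their curvature.

\subsection{The plane of connections in complex terms}
The letters $X,Y,Z,W$ denote vectors of type $(1,0)$. We put $\la X,Y\ra=g(X,\bar Y)$, and $\{e_i\}$ is a local unitary frame of $T^{1,0}M$. The curvature of a connection is $R(u,v)=[\nabla_u,\nabla_v]-\nabla_{[u,v]}$, so \eqref{HYM} means that $R(X,Y)=0$ and $\sum_iR(e_i,\bar e_i)=0$. For a Hermitian connection, $R(X,\bar Y)^*=R(Y,\bar X)$ on $T^{1,0}M$.

From now on $T$ is the torsion of the \emph{Chern} connection. Thus $T(X,\bar Y)=0$ and $T(X,Y)$ has type $(1,0)$. Let $L_X=T(X,\cdot)\in{\rm End}(T^{1,0}M)$, with adjoint $L_X^*$, and write $L_i=L_{e_i}$. We define
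$$
\eta(X)=\tr L_X,\qquad A=\sum_iL_i^*L_i,\qquad B=\sum_iL_iL_i^*,\qquad |T|^2=\tr A=\tr B .
$$
One has $\partial F^{n-1}=\eta\wedge F^{n-1}$, so the conformally balanced condition reads $\eta=\partial f$. Since $T$ is skew-symmetric, $\la AX,Z\ra=\tr(L_XL_Z^*)$. Pairing with an arbitrary vector, one checks that
\begin{equation}\label{contr}
\sum_iL_i^*e_i=-\sum_k\overline{\eta(e_k)}\,e_k,\qquad\quad \sum_iL^*_{L_X^*e_i}e_i=-AX .
\end{equation}

For $t\in\R$, let $D=D^t$ be the Hermitian connection given by
\begin{equation}\label{Dt}
D_XY=\nabla^c_XY-t\,L_XY,\qquad D_{\bar X}Y=\nabla^c_{\bar X}Y+t\,L_X^*Y .
\end{equation}
Its torsion is
\begin{equation}\label{TD}
T^D(X,Y)=(1-2t)\,T(X,Y),\qquad T^D(X,\bar Y)=t\,\overline{L_X^*Y}-t\,L_Y^*X .
\end{equation}
For $t=1$ it is totally skew-symmetric, so $D^1=\nabla^+$. Subtracting half of this torsion gives $\nabla^{LC}=D^{1/2}+\frac12\beta$. Here $\beta$ is the real $1$-form, with values in the endomorphisms anticommuting with $J$, defined by
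$$
\beta_XY=0,\qquad \beta_{\bar X}Y=\overline{L_Y^*X};\qquad\text{thus}\quad g(\beta_{\bar X}Y,Z)=\la T(Y,Z),X\ra .
$$
Therefore \eqref{plane} becomes
\begin{equation}\label{ts}
\nre=D^t+s\,\beta,\qquad t=\tfrac12+\varepsilon-\rho,\qquad s=\tfrac12-\varepsilon-\rho .
\end{equation}

\subsection{Curvature of the Gauduchon connections}
Let $R^D$ be the curvature of $D$. We will use the following endomorphisms of $T^{1,0}M$:
$$
K^D=\sum_iR^D(e_i,\bar e_i),\qquad Q=\sum_i(D_{\bar e_i}L)_{e_i},\qquad \la\Ric X,Y\ra=\tr R^c(X,\bar Y).
$$
The Chern-Ricci form $\sqrt{-1}\,\tr R^c$ is closed and represents $2\pi c_1$. Denote by $\mathfrak S$ the cyclic sum, and let $\cJ=\mathfrak S\,T(T(X,Y),Z)$. The first Bianchi identity for $\nabla^c$ gives
\begin{equation}\label{bianchi-c}
\mathfrak S\,(\nabla^c_XT)(Y,Z)=-\cJ,\qquad R^c(X,\bar Y)Z-R^c(Z,\bar Y)X=-(\nabla^c_{\bar Y}T)(X,Z).
\end{equation}

The next identity appears for flat and for K\"ahler-like connections in \cite[Lemma~3.1]{YZ} and \cite[Lemma~2]{ZZ1}, with essentially the same proof.

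\begin{lemma}\label{lem20}
If $t\neq0$ and $(R^D)^{2,0}=0$, then $(D_ZL)_X=(t-1)\,L_ZL_X$.
\end{lemma}

\begin{proof}
We have $[L_X,L_Y]Z=T(T(X,Y),Z)-\cJ$. As $R^c(X,Y)=0$, equations \eqref{Dt} and \eqref{bianchi-c} give
\begin{align*}
R^D(X,Y)Z&=-t\big((\nabla^c_XT)(Y,Z)-(\nabla^c_YT)(X,Z)+T(T(X,Y),Z)\big)+t^2[L_X,L_Y]Z\\
&=t\big((\nabla^c_ZT)(X,Y)+(t-1)[L_X,L_Y]Z\big).
\end{align*}
So the last parenthesis vanishes, and its cyclic sum yields $(1-2t)\cJ=0$. Hence
\[
(D_ZT)(X,Y)=(\nabla^c_ZT)(X,Y)+t\cJ=(1-t)\,T(T(X,Y),Z)+(2t-1)\cJ=(t-1)L_ZL_XY.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemK}
If $F$ is balanced, then $\sum_iR^c(X,\bar e_i)e_i=\Ric X$ and
\begin{equation}\label{KD}
K^D=\Ric+(2t-1)\,Q+t(1-t)(A-B).
\end{equation}
\end{lemma}

\begin{proof}
Take the trace in $Z$ of the second identity in \eqref{bianchi-c}. Since $\eta=0$, we get
$$
\la\Ric X,Y\ra=\sum_i\la R^c(e_i,\bar Y)X,e_i\ra=\sum_i\la X,R^c(Y,\bar e_i)e_i\ra .
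$$
This is the first assertion, because $\Ric$ is Hermitian. Let $K^c$ and $P$ be the values of $K^D$ and $Q$ for $t=0$. Summing the same identity over $X=Y=e_i$ gives $P=\Ric-K^c$, so $P$ is Hermitian. From \eqref{Dt} and \eqref{contr},
$$
K^D=K^c+t(P+P^*)+t^2(A-B),\qquad Q=P+t(A-B),
$$
and \eqref{KD} follows.
\end{proof}

A field $b$ of Hermitian endomorphisms defines a real $(1,1)$-form by $F_b(X,\bar Y)=\sqrt{-1}\,\la bX,Y\ra$. It is closed if and only if $(\nabla^c_Xb)Y-(\nabla^c_Yb)X+b\,T(X,Y)=0$. Since $\nabla^c_Xb=D_Xb+t[L_X,b]$, the condition $dF_b=0$ is equivalent to
\begin{equation}\label{closed}
(D_Xb)Y-(D_Yb)X+(1-2t)\,b\,T(X,Y)+t\big(T(bX,Y)+T(X,bY)\big)=0 .
\end{equation}

Finally, suppose that $DT=0$, and put $\kappa=t(1-2t)$. The first Bianchi identity for $D$ is then $\mathfrak S\,R^D(u,v)w=\mathfrak S\,T^D(T^D(u,v),w)$. By \eqref{TD}, its $(1,0)$-component on $(X,\bar Y,Z)$ is
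\begin{equation}\label{bianchi-D}
\begin{split}
R^D(X,\bar Y)Z-R^D(Z,\bar Y)X={}&t^2\big(L^*_{L_X^*Y}Z-L^*_{L_Z^*Y}X\big)\\
&+\kappa\big(L_Y^*T(X,Z)-T(L_Y^*X,Z)-T(X,L_Y^*Z)\big).
\end{split}
\end{equation}

\subsection{A Liouville type lemma}
Let $M$ be compact and $\eta=\partial f$. For a tensor field $u$, we denote by $D'u$ the $(1,0)$-part of $Du$. It is again a tensor field, so $D'$ can be iterated. For a tensor-valued $(1,0)$-form $w$ we put $\dv w=\sum_i(D_{\bar e_i}w)(e_i)$; for instance, $Q=\dv L$. With respect to the measure $d\mu=e^{(t-1)f}F^n$ one has
\begin{equation}\label{parts}
\int_M\la w,D'u\ra\,d\mu=-\int_M\la\dv w,u\ra\,d\mu .
\end{equation}
Indeed, for a scalar $(1,0)$-form $\alpha$, \eqref{contr} gives $\dv\alpha=\sum_i\big((\nabla^c_{\bar e_i}\alpha)(e_i)+t\,\bar e_i(f)\,\alpha(e_i)\big)$. Hence $\dv\alpha\,d\mu$ is a constant multiple of
$$
e^{(t-1)f}\big(\bar\partial\alpha+t\,\bar\partial f\wedge\alpha\big)\wedge F^{n-1}=d\big(e^{(t-1)f}\alpha\wedge F^{n-1}\big).
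$$
Now \eqref{parts} is Stokes' theorem for $\alpha(X)=\la w(X),u\ra$.

\begin{lemma}\label{liouville}
Let $M$ be compact and conformally balanced, and suppose that $K^D=0$. If a tensor field $u$ satisfies $(D')^ku=0$ for some $k\geq1$, then $Du=0$.
\end{lemma}

\begin{proof}
The case $k=1$ is the classical Bochner argument (see \cite[Ch.~III]{Ko}). If $D'u=0$, then
$$
\sum_i\partial\bar\partial|u|^2(e_i,\bar e_i)=\sum_i|D_{\bar e_i}u|^2+\la K^D\cdot u,u\ra=\sum_i|D_{\bar e_i}u|^2 .
$$
By the maximum principle $|u|$ is constant, so $Du=0$. If $k>1$, then $w=D'u$ is parallel by induction. Thus $\dv w=0$, and \eqref{parts} gives $\int_M|w|^2d\mu=0$. We are back in the case $k=1$.
\end{proof}

\section{Instantons in the Gauduchon line}\label{sec-line}

\noindent
In this section we obtain cases (i) and (ii) of Theorem~\ref{main}. Here $s=0$, so $\nre=D^t$ with $t=2\varepsilon$.

\begin{proposition}\label{parallel}
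Let $M$ be compact and conformally balanced, and let $D=D^t$ be an instanton with $t\neq0$. Then $F$ is balanced, $DT=0$ and $\Ric=t(t-1)(A-B)$. If $t\neq1$, then moreover $L_ZL_X=0$ for all $X,Z$.
\end{proposition}

\begin{proof}
Put $c=t-1$, so that $(D_ZL)_X=c\,L_ZL_X$ by Lemma~\ref{lem20}. If $c=0$, then $D'T=0$ and $(D')^2f=D'\eta=0$. By Lemma~\ref{liouville}, $DT=0$ and $f$ is constant.

Let $c\neq0$, and consider the following polynomial function on the fibres of $T^{1,0}M$:
$$
\Phi(Z)=e^{-cf}\det(I-c\,L_Z)=\sum_{k=0}^n\Phi_k(Z,\dots,Z),
$$
where $\Phi_k$ is a symmetric $k$-tensor. We differentiate these tensors, using $W(f)=\tr L_W$. For small~$Z$,
\begin{align*}
(D_W\Phi)(Z)&=\Phi(Z)\Big(-c\tr L_W-c^2\tr\big(L_WL_Z(I-cL_Z)^{-1}\big)\Big)\\
&=-c\,\Phi(Z)\tr\big(L_W(I-cL_Z)^{-1}\big)=\frac{d}{d\lambda}\Big|_{\lambda=0}\Phi(Z+\lambda W).
\end{align*}
Comparing degrees in $Z$, we get $D'\Phi_k=(k+1)\Phi_{k+1}$, where $\Phi_{n+1}=0$. Hence $\Phi_0=e^{-cf}$ satisfies $(D')^{n+1}\Phi_0=0$, and it is constant by Lemma~\ref{liouville}. Thus $F$ is balanced and $\Phi_k=0$ for all $k\geq1$. The latter says that $\det(I-cL_Z)=1$ for every $Z$, so $L_Z^n=0$.

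On the other hand, by induction on $k$,
$$
\big((D')^kL\big)(Z_1,\dots,Z_k)_X=c^k\sum_{\sigma\in S_k}L_{Z_{\sigma(1)}}\cdots L_{Z_{\sigma(k)}}L_X,
$$
because a derivative in the direction $Z$ inserts $cL_Z$ to the left of each factor in turn. For $k=n$ the right-hand side vanishes, by polarization of $L_Z^n=0$. A second application of Lemma~\ref{liouville} gives $DT=0$, and then $L_ZL_X=0$.

In both cases $Q=0$, and the formula for $\Ric$ follows from \eqref{KD}.
\end{proof}

For $t=1$ this proves case (i). For the other values of $t$ we use the splitting of the tangent bundle defined by the torsion, in the spirit of Nagy's work on nearly K\"ahler manifolds \cite{Na}.

\begin{proposition}\label{rational}
In Proposition~\ref{parallel}, suppose that $t\neq0,1$ and that $F$ is not K\"ahler. Let $h$ and $v$ be the ranks of $A$ and $B$. Then $h\geq2$, $v\geq1$, $h+v\leq n$, and
$$
t=\frac{h}{2(h+v)},\qquad c_1^{\,h+v}\neq0 .
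$$
\end{proposition}

\begin{proof}
The subbundles $\cH={\rm im}\,A$ and $\cV={\rm im}\,B$ are $D$-parallel. Note that $\cV$ is spanned by the values of $T$, and that $\cH^\perp=\{X\mid L_X=0\}$. As $T\neq0$ is skew-symmetric, $h\geq2$ and $v\geq1$. The equation $L_ZL_X=0$ means that $\cV\subset\cH^\perp$. In particular $h+v\leq n$, and every $L_Y^*$ vanishes on $\cH$.

Let $b$ be the orthogonal projection onto $(\cH\oplus\cV)^\perp$. It satisfies \eqref{closed}, so $F_b$ is closed. The endomorphism $\Ric=t(t-1)(A-B)$ is invertible on $\cH\oplus\cV$ and zero on its orthogonal complement. Hence $F_{\Ric}^{\,h+v}\wedge F_b^{\,n-h-v}$ vanishes nowhere, and $c_1^{\,h+v}\neq0$.

It remains to find $t$. Write $R=R^D$, choose the frame adapted to $\cH\oplus\cH^\perp$, and let $X,Y,Z\in\cH$ and $V\in\cV$. Since $R$ preserves $\cH$ and $\cV$, equation \eqref{bianchi-D} gives
\begin{equation}\label{RHV}
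R(X,\bar Y)Z-R(Z,\bar Y)X=\kappa\,L_Y^*T(X,Z),\qquad R(X,\bar Y)V=-\kappa\,L_XL_Y^*V .
\end{equation}
Next we replace both $Y$ and $Z$ by $e_i$ in \eqref{bianchi-D} and sum over the whole frame. Using $K^D=0$ and \eqref{contr},
\begin{equation}\label{third}
\sum_iR(X,\bar e_i)e_i=-t^2AX+\kappa(B-A)X=-t(1-t)\,AX .
\end{equation}
As $DT=0$, the curvature acts by derivations of $T$. In particular,
\begin{equation}\label{deriv}
\sum_iR(X,\bar e_i)\,T(e_i,Z)=\sum_iT\big(R(X,\bar e_i)e_i,Z\big)+\sum_{i,j}\la R(X,\bar e_i)Z,e_j\ra\,T(e_i,e_j).
\end{equation}
Only frame vectors in $\cH$ contribute to the first and the last sum. By \eqref{RHV}, the first sum is $-\kappa\,T(X,AZ)$. After skew-symmetrizing in $i,j$, the last one is
$$
\frac12\sum_{i,j}\big\la Z,R(e_i,\bar X)e_j-R(e_j,\bar X)e_i\big\ra\,T(e_i,e_j)=\frac\kappa2\sum_{i,j}\la T(X,Z),T(e_i,e_j)\ra\,T(e_i,e_j),
$$
which equals $\frac\kappa2B\,T(X,Z)$. Together with \eqref{third}, this turns \eqref{deriv} into
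\begin{equation}\label{cubic}
(1-2t)\,B\,T(X,Z)=2(1-t)\,T(AX,Z)-2(1-2t)\,T(X,AZ).
\end{equation}
The inner product of \eqref{cubic} with $T$ is $(1-2t)\tr B^2=2t\tr A^2$, so $0<t<\frac12$. For $Z=X$, \eqref{cubic} reads $(2-3t)\,T(AX,X)=0$. By polarization $T(AX,Z)=T(X,AZ)$, and \eqref{cubic} reduces to $(1-2t)B\,T(X,Z)=2t\,T(AX,Z)$. Inverting $A$ on $\cH$ and $B$ on $\cV$, we can write this as
$$
(1-2t)\,T(A^{-1}X,Z)=2t\,B^{-1}T(X,Z).
$$
Now the inner product with $T$ gives $(1-2t)h=2tv$.
\end{proof}

\section{Instantons outside the Gauduchon line}\label{sec-off}

\noindent
In this section we obtain case (iii) of Theorem~\ref{main}. For the Hull connection, the first step below is a form of the well-known no-go argument of Ivanov and Papadopoulos \cite{IP}.

\begin{proposition}\label{off}
Let $M$ be compact, and let $F$ be conformally balanced and not K\"ahler. If $D^t+s\beta$ is an instanton with $s\neq0$, then $t=\frac12$ and $s=\pm\frac12$. Moreover, $F$ is balanced and $\Ric=\frac14B$.
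\end{proposition}

\begin{proof}
The curvature of $D+s\beta$ is the sum of $R^D+s^2\beta\wedge\beta$, which commutes with $J$, and $s\,d^D\beta$, which anticommutes with $J$. So each summand satisfies \eqref{HYM}. We have $\beta_X\beta_Y=0$, and $\sum_i[\beta_{e_i},\beta_{\bar e_i}]=-A$ on $T^{1,0}M$ by \eqref{contr}. Hence
\begin{equation}\label{diag}
(R^D)^{2,0}=0,\qquad K^D=s^2A .
\end{equation}
By \eqref{TD}, the equation $g\big(d^D\beta(\bar X,\bar Y)Z,W\big)=0$ reads
\begin{equation}\label{offdiag}
\la(D_{\bar X}T)(Z,W),Y\ra-\la(D_{\bar Y}T)(Z,W),X\ra+(1-2t)\la T(Z,W),T(X,Y)\ra=0 .
\end{equation}
Summing over $X=Z=e_i$, we get
\begin{equation}\label{offtrace}
\la QW,Y\ra+(D_{\bar Y}\eta)(W)+(1-2t)\la AW,Y\ra=0 .
\end{equation}
A further trace gives $2\dv\eta+(1-2t)|T|^2=0$. We integrate this against $d\mu$. Since $T\not\equiv0$, it follows that $t=\frac12$. Then $\dv\eta=0$, and \eqref{parts} with $w=\eta$ and $u=f$ shows that $\eta=0$. Thus $F$ is balanced, and $Q=0$ by \eqref{offtrace}.

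By Lemma~\ref{lem20}, the tensor $w=D'T$ is given by $w(X)=-\frac12L_X\circ T$. Therefore
$$
-2\,(\dv w)(Z,W)=Q\,T(Z,W)+\sum_{i,j}\la(D_{\bar e_i}T)(Z,W),e_j\ra\,T(e_i,e_j).
$$
The coefficients in the last sum are symmetric in $i,j$ by \eqref{offdiag}, so $\dv w=0$. Now \eqref{parts} with $u=T$ gives $w=0$. This means that $L_XL_Z=0$ for all $X,Z$, and hence $AB=0$.

From \eqref{KD} and \eqref{diag} we have
$$
\Ric=\big(s^2-\tfrac14\big)A+\tfrac14B .
$$
Equation \eqref{closed} holds for $b=\Ric$, and its inner product with $T$ is
$$
2\la D'\Ric,L\ra+\tr(A\Ric)=0 .
$$
The first term has zero integral by \eqref{parts}, because $\dv L=Q=0$. We conclude that $(s^2-\frac14)\int_M\tr A^2\,d\mu=0$, so $s^2=\frac14$.
\end{proof}

By \eqref{ts}, the two solutions are $(\re)=(0,0)$ and $(\frac12,\frac12)$. As $\tr\Ric=\frac14|T|^2$, we have $c_1\cdot[F^{n-1}]>0$. Together with Propositions~\ref{parallel} and~\ref{rational}, this proves the direct part of Theorem~\ref{main}. For $n=3$, case (ii) only allows $(h,v)=(2,1)$, that is, $(\re)=(\frac16,\frac13)$. The converse part is proved in Section~\ref{sec-ex}.

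\section{Instantons in six dimensions}\label{sec-six}

\noindent
In this section $n=3$. We study the two connections left by Corollary~\ref{cor-HS}, and then we prove Theorem~\ref{conj}.

\subsection{The Bismut connection}
Compact balanced threefolds with parallel Bismut torsion are described by Zhao and Zheng in \cite{ZZ2}. Once Proposition~\ref{parallel} is available, the following theorem can also be extracted from their work. We give a short direct proof, which uses the same normal form for the torsion.

\begin{theorem}\label{models}
Let $F$ be a non-K\"ahler conformally balanced metric on a compact complex threefold $M$. Its Bismut connection is an instanton if and only if the universal cover of $M$ is holomorphically isometric to one of the model spaces \eqref{two-models}.
\end{theorem}

\begin{proof}
Only the direct implication needs a proof. Let $D=\nabla^+$. By Proposition~\ref{parallel} we have $\eta=0$, $DT=0$ and $\Ric=0$. Since $\eta=0$, the connections $D$ and $\nabla^c$ agree on the canonical bundle, so $\tr R^D=0$. Hence $R^D$ takes values in the parallel bundle of Lie algebras
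$$
\frk=\{k\in\mathfrak{su}(T^{1,0}M)\mid k\cdot T=0\}.
$$

At a given point write $T(X,Y)=\sigma(X\times Y)$, where $\times$ is the complex bilinear cross product of a unitary basis. The matrix $\sigma$ is symmetric, because $\eta=0$. By Takagi's factorization we can choose the basis so that $\sigma={\rm diag}(a_1,a_2,a_3)$ with $a_1\geq a_2\geq a_3\geq0$ (see \cite[Lemma~2.1]{ZZ2}). Here $a_1>0$. A matrix $k\in\mathfrak{su}(3)$ lies in $\frk$ if and only if $k\sigma+\sigma k^{\mathsf T}=0$, that is,
\begin{equation}\label{stab}
k_{ij}\,a_j=a_i\,\overline{k_{ij}}\qquad\text{for all } i,j .
\end{equation}
Take $t=1$, $X=Y=e_3$ and $Z=e_1$ in \eqref{bianchi-D}. Using $L_3^*e_3=0$, $L_1^*e_3=a_3e_2$, $L_2^*e_3=-a_3e_1$, $L_3^*e_1=-a_1e_2$ and $L_3^*e_2=a_2e_1$, we get
$$
\la R^D(e_3,\bar e_3)e_1,e_1\ra-\la R^D(e_1,\bar e_3)e_3,e_1\ra=a_1^2-a_2^2+a_3^2 .
$$
If $a_1\neq a_3$, then \eqref{stab} forces $k_{11}=k_{13}=0$, so the left-hand side is zero. Hence $(a_1,a_2,a_3)$ is $(a,a,a)$ or $(a,a,0)$. By \eqref{stab}, $\frk$ is $\mathfrak{so}(3)$ in the first case and $\mathfrak{so}(2)\subset\mathfrak{so}(3)$ in the second.

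Let $S$ be a $(1,1)$-form with values in $\mathfrak{so}(3,\C)$ such that $S(X,\bar Y)Z=S(Z,\bar Y)X$. Then $\la S(e_i,\bar Y)e_j,e_l\ra$ is symmetric in $i,j$ and skew-symmetric in $j,l$, so $S=0$. In view of \eqref{bianchi-D}, this shows that $R^D$ is determined at each point by $T$. Applied to the covariant derivatives of $R^D$, it also shows that $DR^D=0$.

All this holds in particular on compact quotients of the model spaces. The values of $T$ span a space of dimension three for ${\rm SL}(2,\C)$. They span a space of dimension two for $N$, where $\partial F$ is a multiple of $\omega^3\wedge(\omega^{1\bar1}-\omega^{2\bar2})$. So, for a suitable model and scale, there is a complex linear isometry from a tangent space of $M$ to one of the model which matches the torsion and the curvature of the Bismut connections. These connections have parallel torsion and curvature, and they are complete because their geodesics are the Riemannian ones. By \cite[Ch.~VI, Thm.~7.8]{KN}, the linear isometry extends to an affine isomorphism from the universal cover of $M$ onto the model. This map preserves $g$ and $J$, since they are parallel.
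\end{proof}

\subsection{The Chern connection}

\begin{proposition}\label{chern}
Let $M=\Gamma\backslash G$ be six-dimensional, with an invariant balanced Hermitian structure and an invariant non-zero closed $(3,0)$-form. If $\nabla^c$ is an instanton, then it is flat.
\end{proposition}

\begin{proof}
The $(3,0)$-form is holomorphic and has constant norm, so $\Ric=0$. Write $\frg\otimes\C=\frq\oplus\bar\frq$, where $\frq$ is the subalgebra of invariant $(1,0)$-vector fields. For $X,Y\in\frq$ we have
$$
\nabla^c_{\bar X}Y=[\bar X,Y]^{1,0}=:\pi(\bar X)Y,\qquad \nabla^c_XY=-\pi(\bar X)^*Y,
$$
and $\pi$ is a representation of $\bar\frq$. As $\dim\frq=3$, there are two cases.

\smallskip
\noindent$\bullet$ The case $\frq\cong\slC$. Suppose first that $\frq$ and $\bar\frq$ are Levi factors. By Malcev's theorem $\bar\frq=e^{{\rm ad}\,x}\frq$, for some $x$ in the three-dimensional radical. In a three-dimensional $\slC$-module every vector is annihilated by a non-zero element. Thus $[y,x]=0$ for some $0\neq y\in\frq$, and then $y\in\frq\cap\bar\frq$, which is impossible.

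Therefore $\frg\otimes\C=\slC\oplus\slC$. The subalgebras $\frq$ and $\bar\frq$ are either both ideals or both graphs of automorphisms of $\slC$. Two such graphs intersect non-trivially, since every automorphism fixes a non-zero vector. So they are ideals, $\pi=0$, and $\nabla^c$ is flat.

\smallskip
\noindent$\bullet$ The case $\frq$ solvable. By Lie's theorem there is a unitary basis $\{e_i\}$ of $\frq$ in which all the $\pi_i=\pi(\bar e_i)$ are upper triangular. For every invariant $1$-form $\alpha$, the form $d\alpha\wedge F^2$ is invariant and exact, hence zero. This means that $\sum_i[e_i,\bar e_i]=0$. Consequently
$$
0=\sum_iR^c(e_i,\bar e_i)=\sum_i[\pi_i,\pi_i^*].
$$
The first diagonal entry of this matrix is the sum of the squared moduli of the off-diagonal entries in the first rows of the $\pi_i$. So these entries vanish, and the same argument then applies to the second rows. Thus the $\pi_i$ are diagonal, and $\nabla^ce_a=\theta_a\otimes e_a$ for invariant imaginary $1$-forms $\theta_a$.

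Now $[e_i,\bar e_i]=\nabla^c_{e_i}\bar e_i-\nabla^c_{\bar e_i}e_i$ lies in the span of $e_i$ and $\bar e_i$. The sum of these three brackets is zero, so each of them vanishes, and $d\theta_a(e_i,\bar e_i)=0$ for all $a,i$. Let $\{i,j,k\}=\{1,2,3\}$. The first assertion of Lemma~\ref{lemK} gives $d\theta_j(e_i,\bar e_j)=0$. By conjugation, also $d\theta_i(e_i,\bar e_j)=0$. Finally, $\tr R^c=0$ gives $d\theta_k(e_i,\bar e_j)=0$. Hence $R^c=0$.
\end{proof}

\subsection{Classification of the invariant structures}

\begin{proof}[Proof of Theorem~\ref{conj}]
By Proposition~\ref{chern}, $\nre\neq\nabla^c$. In particular the metric is not K\"ahler. Now (a) follows from Corollary~\ref{cor-HS}, and (b) from Theorem~\ref{models}.

To prove (c), identify the Hermitian manifold $G$ with a model space, and let $\frg_0$ be the Lie algebra of the latter. The closed $(3,0)$-form of $G$ is Chern parallel, so it is a constant multiple of $\omega^{123}$. Let $\fra$ be the Lie algebra of the group of holomorphic isometries that preserve $\omega^{123}$. Its isotropy subalgebra embeds in the algebra $\frk$ of the proof of Theorem~\ref{models}. All of $\frk$ is realized by automorphisms of the model. For $N$ they are the rotations $(\omega^1,\omega^2,\omega^3)\mapsto(\zeta\omega^1,\bar\zeta\omega^2,\omega^3)$ with $|\zeta|=1$, and for ${\rm SL}(2,\C)$ they are the conjugations by ${\rm SU}(2)$. Hence $\fra=\frg_0\rtimes\frk$, and $\frg$ is a subalgebra of $\fra$ complementary to $\frk$.

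\smallskip
\noindent$\bullet$ The model $N$. There is a basis $x_1,y_1,x_2,y_2,z,w$ of $\frg_0$ whose non-zero brackets are $[x_k,y_k]=z$, and such that $\frk$ is spanned by the derivation $\delta$ with $\delta x_k=y_k$, $\delta y_k=-x_k$, $\delta z=\delta w=0$. Write $\frg=\{u+\phi(u)\delta\mid u\in\frg_0\}$ with $\phi\in\frg_0^*$. This is a subalgebra only if
$$
\phi([u,u'])+\phi(u)\phi(\delta u')-\phi(u')\phi(\delta u)=0\qquad\text{for all }u,u'\in\frg_0 .
$$
If $\phi(z)\neq0$, the first term is a $2$-form of rank four, whereas the rest has rank at most two. So $\phi(z)=0$, and the choice $(u,u')=(x_k,y_k)$ gives $\phi(x_k)=\phi(y_k)=0$. If $\phi(w)=0$, then $\frg\cong\frh_3$. Otherwise $\frg\cong\frg_7$, as one sees in the basis $(-z,\,x_1,\,x_2,\,y_1,\,y_2,\,-\delta-w/\phi(w))$.

\smallskip
\noindent$\bullet$ The model ${\rm SL}(2,\C)$. Here $\fra\cong\slC\oplus\mathfrak{su}(2)$, with $\frk$ the diagonal $\mathfrak{su}(2)$. Let $\frp$ be the projection of $\frg$ to $\slC$. The kernel of this projection is a subalgebra of $\mathfrak{su}(2)$, so $\dim_\R\frp$ is $6$, $5$ or $3$. If it is $5$, then $\frp\cap\sqrt{-1}\,\frp$ is a proper non-zero ideal of $\slC$, which is absurd. If it is $3$, then $\frg=\frp\oplus\mathfrak{su}(2)$. In this case $\frp$ is unimodular, because $G$ has a lattice, and it is complementary to $\mathfrak{su}(2)$ in $\slC$. So its group has an open orbit in hyperbolic $3$-space, and it inherits a left-invariant metric of negative curvature. But on a unimodular group a left-invariant metric of non-positive curvature is flat \cite[Thm.~1.6]{Mi}. Hence $\dim_\R\frp=6$ and $\frg\cong\mathfrak{so}(3,1)$.
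\end{proof}

\section{Examples of non-flat instantons}\label{sec-ex}

\noindent
In this section we prove the converse part of Theorem~\ref{main}, which is covered by Proposition~\ref{ex-line} and Examples~\ref{ex-LC} and~\ref{ex-nak}. We also see that the main hypotheses of our results cannot be dropped. The complex manifolds in the first construction belong to the class studied by Griffiths and Schmid \cite{GS}.

\begin{proposition}\label{ex-line}
Let $p,r\geq1$ be integers and let $t=\frac{r}{p+2r}$. There is a compact complex manifold of dimension $p^2+2pr$ with a non-K\"ahler balanced metric for which $D^t$ is a non-flat instanton.
\end{proposition}

\begin{proof}
Let $G={\rm SU}(2p,r)$ be the group of the Hermitian form ${\rm diag}(I_p,-I_r,I_p)$, and let $H$ be its compact subgroup of block diagonal matrices. By Borel's theorem \cite{Bo}, $G$ has a torsion-free cocompact lattice $\Gamma$. Put $M=\Gamma\backslash G/H$ and $\lambda=\sqrt{r/p}$, so that $\lambda^2=t/(1-2t)$. Write the Maurer-Cartan form of $G$ as
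$$
\begin{pmatrix}\alpha_1&\varphi&-\lambda\chi\\ \varphi^*&\alpha_2&\psi\\ \lambda\chi^*&\psi^*&\alpha_3\end{pmatrix}.
$$
The structure equations are
$$
\begin{array}{ll}
d\varphi+\alpha_1\wedge\varphi+\varphi\wedge\alpha_2=\lambda\,\chi\wedge\psi^*,\quad&
d\alpha_1+\alpha_1\wedge\alpha_1=\lambda^2\chi\wedge\chi^*-\varphi\wedge\varphi^*,\\[3pt]
d\psi+\alpha_2\wedge\psi+\psi\wedge\alpha_3=\lambda\,\varphi^*\wedge\chi,&
d\alpha_2+\alpha_2\wedge\alpha_2=-\varphi^*\wedge\varphi-\psi\wedge\psi^*,\\[3pt]
d\chi+\alpha_1\wedge\chi+\chi\wedge\alpha_3=\lambda^{-1}\varphi\wedge\psi,&
d\alpha_3+\alpha_3\wedge\alpha_3=\lambda^2\chi^*\wedge\chi-\psi^*\wedge\psi .
\end{array}
$$
Declare the entries of $\varphi,\psi,\chi$ to be a unitary $(1,0)$-coframe. This defines an almost Hermitian structure on $M$, which is integrable by the equations in the left column. The forms $\alpha_k$ define a Hermitian connection $D$. The left column gives its torsion, and the right column its curvature.

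Write $X=(X_1,X_2,X_3)=(\varphi(X),\psi(X),\chi(X))$, and define
$$
T(X,Y)=\tfrac{\lambda}{t}\,(0,\,0,\,X_1Y_2-Y_1X_2),\qquad\text{so that}\qquad L_Y^*X=\tfrac\lambda t\,(-X_3Y_2^*,\,Y_1^*X_3,\,0).
$$
With this $T$, the left column is exactly \eqref{TD}. Hence the Hermitian connection $\nabla^c$ determined by \eqref{Dt} has torsion $T$, with no $(1,1)$-part. So it is the Chern connection, and $D=D^t$. The metric is balanced and not K\"ahler, because $\tr L_X=0$ and $T\neq0$.

The three curvature forms have type $(1,1)$. Their contractions over $(e_i,\bar e_i)$ are $(\lambda^2p-r)I_p$, $(p-p)I_r$ and $(r-\lambda^2p)I_p$, which all vanish. Thus $D^t$ is an instanton. It is not flat, since $c_1\neq0$ by Proposition~\ref{rational}.
\end{proof}

Every rational number $t=2\varepsilon\in(0,\frac12)$ has the form $\frac r{p+2r}$. For $p=r=1$ we get a threefold with $(\re)=(\frac16,\frac13)$.

\begin{example}\label{ex-LC}
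We use the construction of Borisov, Salamon and Viaclovsky \cite{BSV}, with a hyperk\"ahler fibre as in \cite{Fei}. Let $S$ be a K3 surface with a Ricci-flat K\"ahler metric, and let $F_\zeta$, $\zeta\in\C{\mathbb P}^1$, be the K\"ahler forms of its twistor family. Pull this family back by a non-constant holomorphic map $\zeta\colon E\to\C{\mathbb P}^1$, where $E$ is a flat elliptic curve. We obtain a complex structure on $E\times S$ for which the product metric is Hermitian, with $F=F_E+F_{\zeta(z)}$. The form $F$ is not closed, but $F^2=2F_E\wedge F_{\zeta(z)}+2\,{\rm vol}_S$ is.

The Riemannian curvature is that of $S$. It is non-zero, and it is primitive of type $(1,1)$ for every $\zeta$. So $\nabla^{0,0}$ is a non-flat instanton. The same holds for $\nabla^{\frac12,\frac12}$, the anti-Riemannian connection of \cite{ZZ1}, because it equals $J^{-1}\circ\nabla^{0,0}\circ J$ by \eqref{ts}.
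\end{example}

\begin{example}\label{ex-nak}
The solvmanifold underlying the Nakamura manifold \cite{Nak} has invariant complex $1$-forms with $d\gamma_0=0$, $d\gamma_1=\gamma_0\wedge\gamma_1$ and $d\gamma_2=-\gamma_0\wedge\gamma_2$. Take $\omega^1=\frac12(\gamma_0+\gamma_1)$, $\omega^2=\frac12(\bar\gamma_0-\bar\gamma_1)$ and $\omega^3=\gamma_2$ as a unitary $(1,0)$-coframe. Then
$$
d\omega^1=-\omega^{1\bar2},\qquad d\omega^2=-\omega^{2\bar1},\qquad d\omega^3=-\omega^{13}+\omega^{3\bar2}.
$$
The complex structure is integrable, $dF\neq0$, and the forms $\omega^{j\bar jk\bar k}$ are closed, so $F$ is balanced. The Chern connection is diagonal, with connection forms $\theta_1=-\theta_3=\omega^2-\omega^{\bar2}$ and $\theta_2=\omega^1-\omega^{\bar1}$. Since $d\theta_1=d\theta_2=-\omega^{1\bar2}-\omega^{2\bar1}$, it is a non-flat instanton. This completes the proof of Theorem~\ref{main}. It also shows that the closed $(3,0)$-form is needed in Theorem~\ref{conj}.
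\end{example}

\begin{remark}
The conformally balanced condition is needed in Theorem~\ref{main} and Corollary~\ref{cor-HS}. The Hopf surface $S^1\times{\rm SU}(2)$ has $c_1=0$, and the Hull connection of its bi-invariant Hermitian metric is flat.
\end{remark}

\begin{remark}\label{open}
Proposition~\ref{chern} does not extend to non-homogeneous threefolds. The following torus bundles, of the type introduced in \cite{GP}, are considered by Ni \cite[Section~10]{Ni} and Yang \cite{Ya}. Let $(S,F_S)$ be a Ricci-flat K3 surface of Picard number $20$. The periods of its holomorphic $2$-form $\Omega$ form a lattice $\Lambda\subset\C$, so there is a principal $\C/\Lambda$-bundle $M\to S$ with a connection form $\theta$ such that $d\theta=\Omega$. Declare $\theta$ to have type $(1,0)$. Then $\theta\wedge\Omega$ is a holomorphic volume form, and $F=F_S+\sqrt{-1}\,\theta\wedge\bar\theta$ is balanced and not K\"ahler. The holomorphic cotangent bundle is the orthogonal sum of the trivial bundle spanned by $\theta$ and the pull-back of that of $S$. So the Chern connection is a non-flat instanton.

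We make no claim about the anomaly cancellation equation on these spaces. Their Chern torsion is parallel. We have not been able to decide whether this holds on every compact threefold with $d(\|\Psi\|_FF^2)=0$ whose Chern connection is an instanton.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bo} A. Borel, Compact Clifford-Klein forms of symmetric spaces, \emph{Topology} {\bf 2} (1963), 111--122.

\bibitem{BSV} L. Borisov, S. Salamon, J. Viaclovsky, Twistor geometry and warped product orthogonal complex structures, \emph{Duke Math. J.} {\bf 156} (2011), 125--166.

\bibitem{Fei} T. Fei, A construction of non-K\"ahler Calabi-Yau manifolds and new solutions to the Strominger system, \emph{Adv. Math.} {\bf 302} (2016), 529--550.

\bibitem{FIUV} M. Fern\'andez, S. Ivanov, L. Ugarte, R. Villacampa, Non-Kaehler heterotic string compactifications with non-zero fluxes and constant dilaton, \emph{Comm. Math. Phys.} {\bf 288} (2009), 677--697.

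\bibitem{Gau} P. Gauduchon, Hermitian connections and Dirac operators, \emph{Boll. Un. Mat. Ital. B (7)} {\bf 11} (1997), no.~2, suppl., 257--288.

\bibitem{GP} E. Goldstein, S. Prokushkin, Geometric model for complex non-K\"ahler manifolds with SU(3) structure, \emph{Comm. Math. Phys.} {\bf 251} (2004), 65--78.

\bibitem{GS} P. Griffiths, W. Schmid, Locally homogeneous complex manifolds, \emph{Acta Math.} {\bf 123} (1969), 253--302.

\bibitem{Hull} C. Hull, Compactifications of the heterotic superstring, \emph{Phys. Lett. B} {\bf 178} (1986), 357--364.

\bibitem{Iv} S. Ivanov, Heterotic supersymmetry, anomaly cancellation and equations of motion, \emph{Phys. Lett. B} {\bf 685} (2010), 190--196.

\bibitem{IP} S. Ivanov, G. Papadopoulos, A no-go theorem for string warped compactifications, \emph{Phys. Lett. B} {\bf 497} (2001), 309--316.

\bibitem{IU} S. Ivanov, L. Ugarte, Almost Calabi-Yau with torsion 6-manifolds and the instanton condition, arXiv:2507.01655.

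\bibitem{Ko} S. Kobayashi, \emph{Differential geometry of complex vector bundles}, Princeton University Press, 1987.

\bibitem{KN} S. Kobayashi, K. Nomizu, \emph{Foundations of differential geometry}, Vol.~I, Interscience, 1963.

\bibitem{LS} R. A. Lafuente, J. Stanfield, Hermitian manifolds with flat Gauduchon connections, arXiv:2204.08170.

\bibitem{LY} J. Li, S.-T. Yau, The existence of supersymmetric string theory with torsion, \emph{J. Differential Geom.} {\bf 70} (2005), 143--181.

\bibitem{Mi} J. Milnor, Curvatures of left invariant metrics on Lie groups, \emph{Adv. Math.} {\bf 21} (1976), 293--329.

\bibitem{Na} P.-A. Nagy, Nearly K\"ahler geometry and Riemannian foliations, \emph{Asian J. Math.} {\bf 6} (2002), 481--504.

\bibitem{Nak} I. Nakamura, Complex parallelisable manifolds and their small deformations, \emph{J. Differential Geom.} {\bf 10} (1975), 85--112.

\bibitem{Ni} L. Ni, Hermitian connections and holonomy with parallel torsions, arXiv:2611.28243.

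\bibitem{OU} A. Otal, L. Ugarte, Six dimensional homogeneous spaces with holomorphically trivial canonical bundle, arXiv:2305.02654.

\bibitem{OUV} A. Otal, L. Ugarte, R. Villacampa, Invariant solutions to the Strominger system and the heterotic equations of motion, \emph{Nuclear Phys. B} {\bf 920} (2017), 442--474.

\bibitem{Str} A. Strominger, Superstrings with torsion, \emph{Nuclear Phys. B} {\bf 274} (1986), 253--284.

\bibitem{YZ} B. Yang, F. Zheng, On compact Hermitian manifolds with flat Gauduchon connections, arXiv:1709.02530.

\bibitem{Ya} J. Yang, Quadratic Chern forms and rigidity of Hermitian metrics, arXiv:2611.39401.

\bibitem{ZZ1} Q. Zhao, F. Zheng, On Gauduchon K\"ahler-like manifolds, arXiv:2108.08181.

\bibitem{ZZ2} Q. Zhao, F. Zheng, On balanced Hermitian threefolds with parallel Bismut torsion, arXiv:2506.15141.

\end{thebibliography}

\end{document}
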